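\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,tikz,hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\KK}{\mathbb K}
\newcommand{\ab}{\mathbf a}
\newcommand{\xb}{\mathbf x}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lc}{\mathcal L}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\title{Degree bounds for toric ideals of matching polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mori, Motomura, Ohsugi and Tsuchiya conjectured that the toric ideal of the matching polytope of any graph is generated in degree at most $4$. We disprove this conjecture. It fails for a graph with nine vertices, and no constant bound holds even for planar graphs of maximum degree $3$. This also answers a question of Asratian and Casselgren on edge colorings. We then show that the largest degree of a minimal generator, over all graphs with $d$ vertices, grows at least linearly and at most polynomially in $d$. Finally, we prove the conjecture for graphs of treewidth at most $2$, while the degree is unbounded for treewidth $3$.
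\end{abstract}

\maketitle

\section{Introduction}

This paper is about the degrees needed to generate the toric ideal of a matching polytope or, equivalently, the number of colors that must be changed at once in order to pass between two edge colorings of a multigraph. Graphs are simple, and multigraphs may have parallel edges but no loops. For a set $M$ of edges of a graph $G$, let $\rho(M)\in\RR^{E(G)}$ be its indicator vector. The \emph{matching polytope} $\Mc_G$ is the convex hull of the vectors $\rho(M)$ of all matchings of $G$, and the \emph{perfect matching polytope} $\Pc_G$ is the face spanned by the perfect matchings. Their toric ideals are denoted by $I_{\Mc_G}$ and $I_{\Pc_G}$. We write $\omega(I)$ for the largest degree of a minimal generator of a homogeneous ideal $I$, with the convention $\omega(\{0\})=2$.

The bipartite case was settled by Domokos and Jo\'o, building on work of Yamaguchi, Ogawa and Takemura on the Birkhoff polytope.

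\begin{Theorem}[\cite{DJ,YOT}]\label{thm:bip}
If $G$ is bipartite, then $\omega(I_{\Mc_G})\le 3$.
\end{Theorem}

For two proper $k$-edge-colorings $f,g$ of a multigraph, write $f\sim_r g$ if $g$ can be reached from $f$ through proper $k$-edge-colorings by steps that change at most $r$ color classes each. The main theorem of Mori, Motomura, Ohsugi and Tsuchiya \cite{MMOT} says that $\omega(I_{\Mc_G})\le r$ exactly when $f\sim_r g$ always holds in the multigraphs obtained from $G$ by replicating and deleting edges. It identifies Theorem~\ref{thm:bip} with a theorem of Asratian and Mirumian \cite{As,AM}. The same authors extended the bound $3$ to line perfect graphs, found graphs with $\omega(I_{\Mc_G})=4$, and proposed the following, which they checked by computer for graphs with at most $7$ vertices.

\begin{Conjecture}[{\cite[Conjectures 1.5 and 1.6]{MMOT}}]\label{conj}
Every graph $G$ satisfies $\omega(I_{\Mc_G})\le 4$ and $\omega(I_{\Pc_G})\le 4$.
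\end{Conjecture}

On the coloring side, Asratian and Casselgren \cite{AC} define $\chi'_{\rm trans}(G)$ as the least $r\ge2$ such that $f\sim_r g$ for all $\chi'(G)$-edge-colorings $f,g$ of $G$. They prove bounds for several classes of simple graphs, including $4$ for series-parallel graphs and $8$ for planar graphs. They ask whether some absolute constant bounds $\chi'_{\rm trans}$ \cite[Problem 1.4]{AC}.

Our first result shows that Conjecture~\ref{conj} is false with any constant in place of $4$. A binomial is \emph{indispensable} if it occurs, up to a scalar, in every binomial generating set.

\begin{Theorem}\label{thm:lower}
Let $k\ge3$.
\begin{itemize}
\item[(a)] There is a planar graph $S_k$ with $2k+1$ vertices such that $I_{\Mc_{S_k}}$ has an indispensable binomial of degree $k$.
\item[(b)] The same holds for a planar graph $T_k$ with $4k-1$ vertices and maximum degree $3$, which has no $K_4$ minor after the deletion of one edge.
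\item[(c)] There is a graph $\widehat S_k$ with $2k+2$ vertices such that $I_{\Pc_{\widehat S_k}}$ is generated by a single binomial of degree $k$.
\end{itemize}
\end{Theorem}

The Petersen graph with one vertex deleted is a smaller counterexample (Example~\ref{ex:petersen}). The question of Asratian and Casselgren also has a negative answer, and in fact the trivial bound $\chi'_{\rm trans}\le\chi'$ cannot be improved.

\begin{Corollary}\label{cor:simple}
For every $k\ge3$ there is a $k$-regular simple graph $H$ with $\chi'_{\rm trans}(H)=\chi'(H)=k$.
\end{Corollary}

It is then natural to ask how fast $\omega(I_{\Mc_G})$ can grow. General bounds in terms of subdeterminants \cite[Chapter 4]{St} give only exponential estimates. For a normal polytope of dimension $n$ one has the bound $n+1$ \cite[Theorem 13.14]{St}, but matching polytopes need not be normal, as the Petersen graph shows. Our second result is that the growth is nevertheless polynomial.

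\begin{Theorem}\label{thm:upper}
Let $G$ be a graph with $d$ vertices and $n$ edges. Then
\[
\omega(I_{\Mc_G})\le 4(2n+d)^5d^4,
\]
and $\omega(I_{\Pc_G})\le n^5d^4/4$ if $G$ has a perfect matching. In particular,
\[
\Big\lfloor\frac{d-1}2\Big\rfloor\le\max_{|V(G)|=d}\omega(I_{\Mc_G})=\omega(I_{\Mc_{K_d}})\le 4d^{14}.
\]
\end{Theorem}

Thus $f\sim_{4d^{14}}g$ for any two $k$-edge-colorings of a multigraph on $d$ vertices, however large $k$ and the multiplicities are. We do not determine the exact exponent of growth.

The graphs $T_k$ have treewidth at most $3$. Our last result shows that this is as small as possible. Recall that a graph is \emph{series-parallel} if it has no $K_4$ minor, or equivalently if its treewidth is at most $2$.

\begin{Theorem}\label{thm:sp}
If $G$ is series-parallel, then $\omega(I_{\Mc_G})\le4$.
\end{Theorem}

The value $4$ is attained by the outerplanar graph $G_2$ of \cite[Example 6.1]{MMOT}. Theorem~\ref{thm:sp} extends the series-parallel bound of \cite{AC} to all multigraphs and all numbers of colors. By Theorem~\ref{thm:lower}, their bound for planar graphs has no such extension.

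Section~\ref{sec:pre} fixes notation and recalls the results we use. Section~\ref{sec:lower} contains the counterexamples. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:sp} in Section~\ref{sec:sp}. Section~\ref{sec:q} lists what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Toric ideals and decompositions}
Let $\KK$ be a field, and take one variable $x_M$ of degree $1$ for each matching $M$ of $G$. The ideal $I_{\Mc_G}$ is the kernel of the $\KK$-algebra map $x_M\mapsto \mathbf t^{\rho(M)}s$. The ideal $I_{\Pc_G}$ is defined in the same way from the perfect matchings.

A \emph{$k$-decomposition} of $\ab\in\ZZ_{\ge0}^{E(G)}$ is a sequence $f=(M_1,\dots,M_k)$ of matchings, possibly empty or repeated, with $\sum_i\rho(M_i)=\ab$. This is a proper $k$-edge-coloring of the multigraph with $a_e$ copies of each edge $e$, where parallel edges are not distinguished. Put $\xb_f=x_{M_1}\cdots x_{M_k}$. As a vector space, $I_{\Mc_G}$ is spanned by the binomials $\xb_f-\xb_g$, where $f$ and $g$ are $k$-decompositions of the same vector. The same is true of $I_{\Pc_G}$ with decompositions into perfect matchings.

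Two $k$-decompositions of $\ab$ differ by an \emph{$r$-move} if they differ in at most $r$ positions. The following is the main theorem of \cite{MMOT} in this language; compare \cite{DS}.

\begin{Proposition}[{\cite[Theorem 1.3]{MMOT}}]\label{prop:moves}
Let $r\ge2$. Then $\omega(I_{\Mc_G})\le r$ if and only if, for all $\ab$ and $k$, any two $k$-decompositions of $\ab$ are joined by a sequence of $r$-moves.
\end{Proposition}

Extending $\ab$ by zeros shows that $\omega(I_{\Mc_G})$ does not increase on passing to a subgraph. We also use the following two facts.

\begin{Proposition}[{\cite[Proposition 6.9]{MMOT}}]\label{prop:prism}
Let $G'$ consist of two copies of $G$ and the edges joining each vertex to its copy. Then $\omega(I_{\Mc_G})\le\omega(I_{\Pc_{G'}})$.
\end{Proposition}

\begin{Lemma}\label{lem:indisp}
Suppose that, up to order, $\ab$ has exactly two $k$-decompositions $f$ and $g$, and that they have no member in common. Then $\xb_f-\xb_g$ is an indispensable binomial of $I_{\Mc_G}$.
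\end{Lemma}

\begin{proof}
The only monomials mapping to $\mathbf t^{\ab}s^k$ are $\xb_f$ and $\xb_g$. They are coprime, so $\xb_f-\xb_g$ spans the ideal in this multidegree and no binomial of smaller degree contributes to it.
\end{proof}

\subsection{The perfect matching polytope and its lattice}
For $U\subset V(G)$, let $\delta(U)$ be the set of edges with exactly one end in $U$, and write $x(C)=\sum_{e\in C}x_e$. The next two theorems hold for multigraphs.

\begin{Theorem}[Edmonds \cite{Ed}]\label{thm:edmonds}
The polytope $\Pc_G$ consists of the vectors $x\ge0$ with $x(\delta(v))=1$ for every vertex $v$ and $x(\delta(U))\ge1$ for every set $U$ of odd size.
\end{Theorem}

\begin{Theorem}[Lov\'asz \cite{Lo}; see also {\cite[Theorem 1.1]{AS}}]\label{thm:lovasz}
Let $G$ be connected, with every edge in a perfect matching. If $z$ is an integer vector in the linear span of $\Pc_G$, then $2z$ is an integer combination of indicator vectors of perfect matchings.
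\end{Theorem}

\section{A lower bound on $\omega(I_{\Mc_G})$}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower} and Corollary~\ref{cor:simple}. Fix $k\ge3$ and read indices modulo $k$. Let $S_k$ be the wheel with every spoke subdivided once. Its vertices are $u,b_1,\dots,b_k,c_1,\dots,c_k$, and its edges are $ub_i$, $b_ic_i$ and $c_ic_{i+1}$. Let $\ab$ give weight $k-2$ to each edge $b_ic_i$ and weight $1$ to all other edges.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.6pt}]
\node[dot,label=below:$u$] (u) at (0,0) {};
\foreach \i in {1,...,5}{
 \node[dot] (b\i) at ({18+72*\i}:0.9) {};
 \node[dot] (c\i) at ({18+72*\i}:1.8) {};
 \draw (u)--(b\i);
 \draw[line width=2.2pt] (b\i)--(c\i);}
\draw (c1)--(c2)--(c3)--(c4)--(c5)--(c1);
\node[right] at (b1) {$b_1$};
\node[above] at (c1) {$c_1$};
\end{tikzpicture}
\caption{The graph $S_5$. Thick edges have weight $3$ and thin edges weight $1$.}
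\end{figure}

Consider the $2k$ matchings
\[
M_i^{\pm}=\{ub_i,\ c_ic_{i\pm1}\}\cup\{b_jc_j: j\ne i,\,i\pm1\}.
\]
The only vertex missed by $M_i^\pm$ is $b_{i\pm1}$.

\begin{Lemma}\label{lem:two}
The matchings of $S_k$ that miss one vertex $b_j$ and no other vertex are the $M_i^\pm$. Up to order, the only $k$-decompositions of $\ab$ are $f^+=(M_1^+,\dots,M_k^+)$ and $f^-=(M_1^-,\dots,M_k^-)$.
\end{Lemma}

\begin{proof}
If a matching misses only $b_j$, then it contains $ub_i$ for some $i\ne j$, and it contains $b_lc_l$ for every $l\ne i,j$. So $c_i$ and $c_j$ are matched to each other, and $j=i\pm1$. This proves the first claim.

Both $f^+$ and $f^-$ use each $ub_i$ and each $c_ic_{i+1}$ once and each $b_ic_i$ exactly $k-2$ times, so they decompose $\ab$. Now take any $k$-decomposition. The total weight is $k^2$ and a matching has at most $k$ edges, so every member has $k$ edges and misses exactly one vertex. The vertices $u$ and $c_i$ have weighted degree $k$, so they are never missed. Hence every member is some $M_i^\pm$. Let $\alpha_i$ and $\beta_i$ be the multiplicities of $M_i^+$ and $M_i^-$. The edges $ub_i$ and $c_ic_{i+1}$ give
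\begin{equation}\label{eq:ring}
\alpha_i+\beta_i=1,\qquad \alpha_i+\beta_{i+1}=1 .
\end{equation}
Thus all the $\beta_i$ are equal, and the decomposition is $f^+$ or $f^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(a) This follows from Lemmas~\ref{lem:indisp} and~\ref{lem:two}.

(b) Obtain $T_k$ from $S_k$ by replacing $u$ with a path $u_1v_1u_2v_2\cdots v_{k-1}u_k$ and each edge $ub_i$ with $u_ib_i$. This graph is planar and has maximum degree $3$. Deleting $c_kc_1$ leaves a subdivision of a ladder, which has no $K_4$ minor.

Give $u_iv_i$ weight $k-i$ and $v_iu_{i+1}$ weight $i$, and keep the other weights. All vertices of the path have weighted degree $k$, so every member of a $k$-decomposition covers them. Such a member matches the $k-1$ vertices $v_j$ to $k-1$ of the vertices $u_j$. It therefore contains exactly one edge $u_ib_i$, and its edges on the path are then forced: they are $u_jv_j$ for $j<i$ and $v_ju_{j+1}$ for $j\ge i$. Contracting the path gives a $k$-decomposition of $\ab$, which determines the original one. Conversely, $f^+$ and $f^-$ use each edge $ub_i$ once, so their extensions to $T_k$ have the prescribed weights on the path. Hence Lemma~\ref{lem:indisp} applies again.

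(c) Obtain $\widehat S_k$ from $S_k$ by adding a vertex $v$ adjacent to $b_1,\dots,b_k$. By Lemma~\ref{lem:two}, its perfect matchings are the $2k$ sets $\widehat M_i^\pm=M_i^\pm\cup\{vb_{i\pm1}\}$. The coefficients of a linear relation among their indicator vectors satisfy \eqref{eq:ring} with right-hand sides $0$. Hence every relation is a multiple of $\sum_i\rho(\widehat M_i^+)=\sum_i\rho(\widehat M_i^-)$, which does hold. So the toric ideal is generated by $\prod_ix_{\widehat M_i^+}-\prod_ix_{\widehat M_i^-}$.
\end{proof}

Parallel edges can be removed by a construction of Meredith \cite{Me}.

\begin{proof}[Proof of Corollary \ref{cor:simple}]
Replace each edge $b_ic_i$ of $\widehat S_k$ by $k-2$ parallel edges. The result $H_0$ is $k$-regular. By part (c) above and \eqref{eq:ring}, its $k$-edge-colorings are of two kinds, given by the $\widehat M_i^+$ and by the $\widehat M_i^-$. Now replace each $b_i$ by a copy of $K_{k,k-1}$, attaching the $k$ edges at $b_i$ to distinct vertices on the side of size $k$. This gives a $k$-regular simple graph $H$.

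Every perfect matching of $H$ contains exactly one of the $k$ edges leaving each copy of $K_{k,k-1}$. So a $k$-edge-coloring of $H$ induces one of $H_0$. Conversely, every $k$-edge-coloring of $H_0$ extends to $H$, since a Latin square can have any prescribed first row. Thus $\chi'(H)=k$ and both kinds occur. Two colorings of different kinds have no color class in common, so a step changing at most $k-1$ classes preserves the kind.
\end{proof}

The first counterexample to Conjecture~\ref{conj} among the $S_k$ has $11$ vertices. Nine vertices are enough.

\begin{Example}\label{ex:petersen}
Let $G$ be the Petersen graph with one vertex deleted. It consists of a hexagon $h_0h_1\cdots h_5$, three vertices $z_j=z_{j+3}$, and six spokes $h_jz_j$, with indices modulo $6$. Give weight $2$ to the edges of the hexagon and weight $1$ to the spokes. Every member of a $5$-decomposition covers all the $h_j$, so it has zero or two spokes. In the first case it is
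\[
Q_0=\{h_0h_1,h_2h_3,h_4h_5\}\quad\text{or}\quad Q_1=\{h_1h_2,h_3h_4,h_5h_0\}.
\]
In the second case the two spokes end at vertices of the hexagon that have opposite parity and are not antipodal, so the member is one of
\[
P_j=\{h_jz_j,\ h_{j+1}z_{j+1},\ h_{j+2}h_{j+3},\ h_{j+4}h_{j+5}\}.
\]
The spoke $h_jz_j$ lies only in $P_{j-1}$ and $P_j$, so exactly one of these two is used, and it is used once. It follows that the only $5$-decompositions are $(P_0,P_2,P_4,Q_1,Q_1)$ and $(P_1,P_3,P_5,Q_0,Q_0)$, up to order. By Lemma~\ref{lem:indisp}, $\omega(I_{\Mc_G})\ge5$.
\end{Example}

\section{A polynomial bound on $\omega(I_{\Mc_G})$ for a general graph}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. We first show that a lattice point lying deep inside a face of the cone over $\Pc_G$ is a sum of perfect matchings. We then find such a point inside any long decomposition.

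We identify a perfect matching with its indicator vector. By a \emph{face} we mean the set $F$ of vertices of a nonempty face of $\Pc_G$. Write $\NN F$, $\ZZ F$, $\RR_+F$ and $\RR F$ for the monoid, lattice, cone and linear space generated by $F$, and put $\rank F=\dim\RR F$.

Theorem~\ref{thm:lovasz} passes to faces by the usual gluing along cuts (compare \cite[Section 3]{AS}). We include the argument.

\begin{Lemma}\label{lem:lattice}
Let $G$ be a multigraph and $F$ a face. If $z\in\RR F$ is an integer vector, then $2z\in\ZZ F$.
\end{Lemma}

\begin{proof}
We use the following fact.
\begin{itemize}
\item[($*$)] Two nonempty finite families of integers (resp.\ nonnegative reals) with the same sum are the row sums and the column sums of a matrix of integers (resp.\ nonnegative reals).
\end{itemize}
The proof is by induction on $|V(G)|$. Call $\delta(U)$ \emph{tight} if $|U|$ is odd, $3\le|U|\le|V(G)|-3$, and every member of $F$ has exactly one edge in $\delta(U)$.

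Suppose that there is no tight cut. By Theorem~\ref{thm:edmonds}, $F$ is the set of all perfect matchings of the subgraph formed by the edges used in $F$. Apply Theorem~\ref{thm:lovasz} to each component of this subgraph. In each component the coefficients sum to $2z(\delta(v))$, which does not depend on the vertex $v$. So $(*)$ combines them into an expression showing that $2z\in\ZZ F$.

Now let $C=\delta(U)$ be tight. Let $G_1$ and $G_2$ be obtained by contracting $V(G)\setminus U$ and $U$, respectively, and deleting loops. Both have fewer vertices than $G$. Write $x^i$ for the restriction of a vector $x$ to $E(G_i)$, and put $F_i=\{M^i:M\in F\}$. Perfect matchings $A$ of $G_1$ and $B$ of $G_2$ with the same edge in $C$ glue to a perfect matching $A\cup B$ of $G$. If $M,N\in F$ have the same edge in $C$, then
\[
(M^1\cup N^2)+(N^1\cup M^2)=M+N,
\]
so $M^1\cup N^2\in F$ because $F$ is a face. Thus members of $F_1$ and $F_2$ always glue to members of $F$.

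We claim that $F_1$ is a face for $G_1$. Let $x$ be the barycenter of $F$, and let $F_1'$ be the vertex set of the smallest face of $\Pc_{G_1}$ containing $x^1$. Then $F_1\subset F_1'$. Write $x^1$ as a convex combination of all members of $F_1'$ with positive coefficients, and $x^2$ as a convex combination of $F_2$. For each $e\in C$, the coefficients of the matchings containing $e$ sum to $x_e$ on both sides. By $(*)$, $x$ is a convex combination of glued matchings in which every member of $F_1'$ takes part with positive weight. These glued matchings lie in $F$, so $F_1'=F_1$. Likewise $F_2$ is a face.

By induction, $2z^i\in\ZZ F_i$ for $i=1,2$. For each $e\in C$, the coefficients of the matchings containing $e$ sum to $2z_e$ on both sides. Gluing by $(*)$ gives $2z\in\ZZ F$.
\end{proof}

From now on $G$ is a graph with $d$ vertices and $n$ edges that has a perfect matching. Put $w=d/2$, so that $1\le w\le n$. Let $\deg x=\frac1w\sum_ex_e$; on a sum of perfect matchings this is the number of summands. Let $\Lc$ be the set of linear forms
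\[
x_e\quad(e\in E(G)),\qquad x(\delta(U))-\deg x\quad(|U|\text{ odd}).
\]
On perfect matchings, each of these forms takes values in $\{0,1,\dots,w\}$. For a face $F$, let $\Lc_F$ be the set of forms in $\Lc$ that do not vanish identically on $F$. Theorem~\ref{thm:edmonds} gives
\begin{equation}\label{eq:cone}
\RR_+F=\{x\in\RR F:\ \ell(x)\ge0\text{ for all }\ell\in\Lc_F\}.
\end{equation}

\begin{Lemma}\label{lem:conductor}
For every face $F$ of rank $r$ there is $c_F\in\NN F$ with $\deg c_F\le4(r-1)n^2w^2$ such that
\[
c_F+(\RR_+F\cap\ZZ F)\subset\NN F .
\]
\end{Lemma}

\begin{proof}
For $r=1$ take $c_F=0$. Let $r\ge2$. By \eqref{eq:cone} there is $\ell\in\Lc_F$ such that the face $F'=F\cap\ker\ell$ has rank $r-1$. Then $\RR F'=\RR F\cap\ker\ell$. Choose $N\in F\setminus F'$ and put $m=\ell(N)$, so that $1\le m\le w$. Let $b$ be the sum of $r-1$ linearly independent members of $F'$. Then $\lambda(b)\ge1$ for every $\lambda\in\Lc_{F'}$. Define
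\[
c_F=c_{F'}+4nw^2\,b+3nw\,N .
\]
Since $4nw^2(n-1)+3nw\le4n^2w^2$, the degree bound holds by induction.

Let $z\in\RR_+F\cap\ZZ F$. By Carath\'eodory's theorem, $z$ is a nonnegative combination of at most $n$ members of $F$. Subtracting the integer parts of the coefficients removes an element of $\NN F$. So we may assume that
\[
0\le\lambda(z)\le nw\qquad\text{for all }\lambda\in\Lc .
\]

We next move $z$ into $\ZZ F'$ by subtracting few perfect matchings. The space $\ZZ F/2\ZZ F$ has dimension at most $n$ over $\ZZ/2\ZZ$ and is spanned by $F$. Hence $z=p_1+2z'$, where $z'\in\ZZ F$ and $p_1$ is a sum of at most $n$ members of $F$. The image of $\ell(\ZZ F)$ in $\ZZ/m\ZZ$ is a group of order at most $m$ generated by the image of $F$. Hence there is a sum $p_2$ of at most $m-1$ members of $F$ with $\ell(z')-\ell(p_2)=jm$ for an integer $j$. Now $z'-p_2-jN$ is an integer vector in $\RR F'$. Put $p=p_1+2p_2$. Lemma~\ref{lem:lattice} gives
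\[
y:=z-p-2jN=2(z'-p_2-jN)\in\ZZ F' .
\]

We have $p\in\NN F$ and $\deg p\le n+2(w-1)\le3n$. From $2jm=\ell(z)-\ell(p)$ we get $-3nw\le2j\le nw$. Therefore
\[
\lambda(y)\ge-3nw-nw^2\ge-4nw^2\qquad\text{for all }\lambda\in\Lc .
\]
By \eqref{eq:cone}, $y+4nw^2b$ lies in $\RR_+F'\cap\ZZ F'$. Consequently
\[
c_F+z=\big(c_{F'}+y+4nw^2b\big)+p+(3nw+2j)N
\]
belongs to $\NN F$, because the first term belongs to $\NN F'$ by induction.
\end{proof}

\begin{Corollary}\label{cor:deep}
Let $F$ be a face and $y\in\ZZ F$. If $\ell(y)\ge4(n-1)n^2w^3$ for all $\ell\in\Lc_F$, then $y\in\NN F$.
\end{Corollary}

\begin{proof}
We have $\ell(c_F)\le w\deg c_F\le\ell(y)$ for all $\ell\in\Lc_F$. So $y-c_F\in\RR_+F\cap\ZZ F$ by \eqref{eq:cone}, and Lemma~\ref{lem:conductor} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $D=4n^3w^3$ and let $k>n^2wD=n^5d^4/4$. Let $f$ and $g$ be $k$-decompositions of $\ab$ into perfect matchings. We show that $\xb_f-\xb_g$ is generated by elements of $I_{\Pc_G}$ of degree $k-1$.

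Start with the face $F$ of all perfect matchings and with $f'=f$, and let $y$ always denote the sum of the members of $f'$. As long as some $\ell\in\Lc_F$ has $\ell(y)<D$, replace $F$ by $F\cap\ker\ell$ and discard from $f'$ the members on which $\ell$ is positive. Each step discards fewer than $D$ members and lowers the rank of $F$. Since $k>nD$, the process stops after $t\le n$ steps with $f'$ nonempty, having discarded at most $nD$ members. At that point:
\begin{itemize}
\item $F$ consists of the perfect matchings on which the chosen forms $\ell_1,\dots,\ell_t$ vanish;
\item all members of $f'$ lie in $F$, and $\ell(y)\ge D$ for all $\ell\in\Lc_F$.
\end{itemize}
Only discarded members contribute to $\ell_i(\ab)$. Hence
\[
\ell_1(\ab)+\dots+\ell_t(\ab)\le n\cdot w\cdot nD<k .
\]
The $k$ members of $g$ also sum to $\ab$, and $\ell_1+\dots+\ell_t$ is a nonnegative integer on each of them. So it vanishes on some member $N$ of $g$, and $N\in F$.

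Let $M$ be a member of $f'$. Then $y-M-N\in\ZZ F$, and
\[
\ell(y-M-N)\ge D-2w\ge4(n-1)n^2w^3\qquad\text{for all }\ell\in\Lc_F .
\]
By Corollary~\ref{cor:deep}, $y-M-N$ is a sum of perfect matchings. Adding $M$, $N$ and the discarded members gives a $k$-decomposition $h$ of $\ab$ that contains both $M$ and $N$. Now
\[
\xb_f-\xb_g=(\xb_f-\xb_h)+(\xb_h-\xb_g),
\]
where the first binomial is divisible by $x_M$ and the second by $x_N$. The quotients lie in $I_{\Pc_G}$ and have degree $k-1$. This proves $\omega(I_{\Pc_G})\le n^5d^4/4$.

For an arbitrary graph $G$, the graph $G'$ of Proposition~\ref{prop:prism} has $2d$ vertices, $2n+d$ edges and a perfect matching. This gives $\omega(I_{\Mc_G})\le4(2n+d)^5d^4$, and $2n+d\le d^2$. The lower bound for $K_d$ is trivial for $d\le6$. For $d\ge7$ it follows from Theorem~\ref{thm:lower}(a), since $K_d$ contains $S_{\lfloor(d-1)/2\rfloor}$.
\end{proof}

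\section{A bound on $\omega(I_{\Mc_G})$ for a series-parallel graph}\label{sec:sp}

In this section we prove Theorem~\ref{thm:sp}. The induction is modeled on the proofs that binary graph models of series-parallel graphs have Markov width at most $4$, due to Kr\'al', Norine and Pangr\'ac \cite{KNP} and, through slow-varying Markov bases, to Engstr\"om, Kahle and Sullivant \cite{EKS}.

A \emph{two-terminal series-parallel graph} $H$ with terminals $s,t$ is a single edge $st$, or is obtained from two smaller ones $H_1,H_2$ in one of two ways. In a \emph{series composition}, $H_1$ has terminals $s,m$, $H_2$ has terminals $m,t$, and they share only $m$. In a \emph{parallel composition}, both have terminals $s,t$ and they share only these vertices. Every graph without a $K_4$ minor is a subgraph of a $2$-tree \cite{WC}, and $2$-trees are of this form. So it suffices to treat such graphs $H$.

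Fix $\ab$ and $k$. The \emph{type} of a matching of $H$ is the pair $(\sigma,\tau)\in\{0,1\}^2$ recording whether it covers $s$ and whether it covers $t$. For a $k$-decomposition $f$ of $\ab$, let $\nu(f)$ be the number of members of type $(1,1)$. The numbers of members covering $s$ and covering $t$ are fixed by $\ab$. Hence $\nu(f)$ determines the multiset of types, and raising $\nu$ by $1$ replaces the types $(1,0),(0,1)$ by $(1,1),(0,0)$.

\begin{Proposition}\label{prop:sp}
Let $f$ and $g$ be $k$-decompositions of $\ab$.
\begin{itemize}
\item[(A)] If $\nu(f)=\nu(g)$, then $f$ and $g$ are joined by $4$-moves that preserve $\nu$.
\item[(B)] If $\nu(f)<\nu(g)$, then there are $k$-decompositions $f',f''$ of $\ab$ that differ by a $2$-move and satisfy $\nu(f')=\nu(f)$ and $\nu(f'')=\nu(f)+1$.
\end{itemize}
\end{Proposition}

Statement (B) implies that the values of $\nu$ form an interval of integers. Together with (A), it shows that any two $k$-decompositions of $\ab$ are joined by $4$-moves. Thus Theorem~\ref{thm:sp} follows from Propositions~\ref{prop:moves} and~\ref{prop:sp}.

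For a single edge, the decomposition is unique up to order and the proposition is clear. Assume that $H$ is a composition of $H_1$ and $H_2$ and that the proposition holds for both. Let $\nu_i$ be the function $\nu$ for $H_i$, and let $I_i$ be its interval of values on the $k$-decompositions of $\ab|_{H_i}$.

A matching of $H$ is a pair of matchings of $H_1$ and $H_2$ that do not cover a common terminal. Call the pair of their types its \emph{profile}. Call the sequence of profiles of a $k$-decomposition of $\ab$ a \emph{scheme}. The numbers $\nu,\nu_1,\nu_2$ depend only on the scheme. Decompositions of the two parts can be reordered independently. Therefore a sequence of $k$ profiles is a scheme if and only if, for $i=1,2$, it covers each terminal of $H_i$ as often as $\ab|_{H_i}$ prescribes and has $\nu_i\in I_i$.

\begin{Lemma}\label{lem:lift}
\begin{itemize}
\item[(i)] Two decompositions with the same scheme are joined by $4$-moves that preserve the scheme.
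\item[(ii)] Suppose that two schemes agree outside a set $J$ of positions, and that their values of $\nu_i$ differ by at most $1$ for $i=1,2$. Then they are the schemes of two decompositions that agree outside $J$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) By (A) for $H_1$, the restrictions to $H_1$ are joined by $4$-moves preserving $\nu_1$. Such a move preserves the multiset of types in the positions it changes. So we can perform it by putting each new matching in a position whose old matching had the same type. We arrive at the target up to a permutation of members of equal type, and finish with transpositions of such members. No step changes the sequence of types, so all steps can be made with the part in $H_2$ held fixed. Then do the same for $H_2$.

(ii) We treat each $H_i$ separately. Let $T$ and $T'$ be the two sequences of types for $H_i$. If they have the same $\nu_i$, take a decomposition with types $T$ and reorder it within $J$. Otherwise, say that $\nu_i$ is larger by $1$ for $T'$. Then $T$ has the types $(1,0)$ and $(0,1)$ in two positions of $J$. Statement (B) for $H_i$ gives decompositions $f',f''$ with these two values of $\nu_i$ that differ in only two positions, where $f'$ must have the types $(1,0)$ and $(0,1)$. Reorder $f'$ and $f''$ simultaneously so that $f'$ has types $T$ and these positions lie in $J$. Then reorder $f''$ within $J$ so that it has types $T'$.
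\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sp}]
A change in two positions alters each of $\nu,\nu_1,\nu_2$ by at most $1$. By Lemma~\ref{lem:lift}, it therefore suffices to prove the following for any two schemes $\varphi$ and $\psi$.
\begin{itemize}
\item[(A$'$)] If $\nu(\varphi)=\nu(\psi)$, then $\varphi$ and $\psi$ are joined by a sequence of schemes with this value of $\nu$, in which each step changes at most $4$ positions and changes each $\nu_i$ by at most $1$.
\item[(B$'$)] If $\nu(\varphi)<\nu(\psi)$, then there are two schemes that differ in two positions and on which $\nu$ takes the values $\nu(\varphi)$ and $\nu(\varphi)+1$.
\end{itemize}
Transpositions are allowed in (A$'$), so a scheme may be recorded as a table counting the entries with each profile.

We use the standard fact that an integer circulation in a directed graph is a sum of $\{0,\pm1\}$-valued circulations that are supported on cycles and agree with it in sign. If the circulation is the difference of two flows, then adding these cycles one at a time keeps the flow on every arc between its initial and final values.

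\medskip
\noindent\emph{Series composition.}
Write a profile as $(\sigma,\mu,\tau)$. Here $(\sigma,\tau)$ is the type in $H$, and $\mu\in\{0,1,2\}$ tells which $H_i$ covers $m$, with $0$ for neither. The numbers of entries with $\sigma=1$, with $\tau=1$, and with each value of $\mu$ are prescribed. Moreover, $\nu_1$ counts the entries with $\sigma=1,\ \mu=1$, and $\nu_2$ counts those with $\tau=1,\ \mu=2$.

For (A$'$), form a network with four source nodes $(\sigma,\tau)$, three sink nodes $0,1,2$, and two further nodes $1',2'$ with arcs $1'\to1$ and $2'\to2$. Each profile $(\sigma,\mu,\tau)$ gives an arc leaving $(\sigma,\tau)$. This arc ends at $1'$ if $\sigma=1$ and $\mu=1$, at $2'$ if $\tau=1$ and $\mu=2$, and at $\mu$ otherwise. A table defines a flow, whose value on $i'\to i$ is $\nu_i$. Since $\nu(\varphi)=\nu(\psi)$, the two flows have the same supplies and demands, so their difference is a circulation. Add its cycles one at a time. Every intermediate flow is the table of a scheme with the same $\nu$, because $I_1$ and $I_2$ are intervals. A cycle passes through each of the four sources at most once. So it changes at most four entries of the scheme, and it changes each $\nu_i$ by at most $1$.

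For (B$'$), reorder $\psi$ so that its sequence of values of $\mu$ is that of $\varphi$. Pair the positions where $\sigma$ has to rise with those where it has to fall. Do this so that as many pairs as possible have $\mu=1$ in both positions or in neither. Exchanging the values of $\sigma$ in such a pair preserves $\nu_1$, and the remaining exchanges all move $\nu_1$ in the same direction. So $\nu_1$ stays in $I_1$, and $\nu_2$ is unaffected. Then correct $\tau$ in the same way, using $\mu=2$. This joins $\varphi$ to $\psi$ by changes in two positions, one of which raises $\nu$ from $\nu(\varphi)$ to $\nu(\varphi)+1$.

\medskip
\noindent\emph{Parallel composition.}
Now a profile is a pair in $\{0,1,2\}^2$, telling which $H_i$ covers $s$ and which covers $t$. The tables of schemes are the $3\times3$ nonnegative integer matrices $(n_{ij})$ with prescribed row and column sums such that $n_{11}=\nu_1\in I_1$ and $n_{22}=\nu_2\in I_2$. Furthermore, $\nu-n_{00}$ is constant. Regard these matrices as flows on $K_{3,3}$, and decompose $\psi-\varphi$ into cycles as above.

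In case (A$'$), no cycle uses the cell $00$. Each cycle changes at most three entries of the scheme and changes each $\nu_i$ by at most $1$, as required.

In case (B$'$), some cycle $C$ raises $n_{00}$, and $\varphi+C$ is the table of a scheme. If $C$ has length $4$, we are done. Otherwise $C$ has length $6$, and its chords form a perfect matching of $K_{3,3}$ that avoids the cell $00$. So some chord is a cell $0j$ with $j\ne0$. This chord splits $C$ as $C'+C''$, where $C'$ and $C''$ have length $4$ and $C'$ is $+1$ on the chord. The entry $n_{0j}$ has no upper constraint of its own, so $\varphi+C'$ is also the table of a scheme. One of the two steps $\varphi\to\varphi+C'\to\varphi+C$ raises $\nu$ from $\nu(\varphi)$ to $\nu(\varphi)+1$.
\end{proof}

\section{Open questions}\label{sec:q}

Theorem~\ref{thm:upper} shows that $\log\omega(I_{\Mc_{K_d}})$ has the order of $\log d$, but the exponents $1$ and $14$ are far apart. We know no examples with superlinear growth.

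\begin{Question}
Is $\omega(I_{\Mc_{K_d}})=O(d)$?
\end{Question}

By Example~\ref{ex:petersen} and the computation for $K_7$ in \cite{MMOT}, the smallest graph with $\omega(I_{\Mc_G})>4$ has eight or nine vertices.

\begin{Question}
Is $\omega(I_{\Mc_{K_8}})=4$?
\end{Question}

\end{document}
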